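\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{^{\top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\title{Propriety of the reference posterior distribution in anisotropic Gaussian Process models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Mur21} shows that the reference posterior of a Gaussian Process model is proper for observations outside a hyperplane when the kernel is smooth and isotropic, its shape is known, and there is no nugget. We prove propriety for product and axis-aligned geometrically anisotropic kernels, with or without a nugget, and with known or unknown shape parameters, including a Matérn smoothness ranging over $(0,+\infty)$. The design set and the trend are arbitrary. The observations need only avoid an explicit finite union of proper subspaces, which is the same for all kernels. In the isotropic case we give a necessary and sufficient condition on the observations. Finally, the result cannot extend to unknown anisotropy axes: for Ordinary Kriging with a smooth kernel, a nugget and a generic design set, the reference posterior is then improper for all observations.
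\end{abstract}

\section{Introduction}

The covariance of a Gaussian Process emulator usually involves one correlation length per input, often a nugget, and sometimes a smoothness parameter. Little is known about them beforehand, so a default prior is desirable. Since \citet{BDOS01}, the standard candidate has been the reference prior. It is usually improper, so the propriety of the posterior requires a proof.

\citet{BDOS01} gave one for isotropic kernels. It was extended to product kernels by \citet{Pau05} and \citet{RSS13}, to nugget effects by \citet{RSH12} and \citet{KP12}, and to both at once by \citet{GWB18}.

\citet{Mur21} observed that these arguments apply to rough kernels only. His Theorem 4.4 covers the Squared Exponential, Rational Quadratic and Matérn ($\nu\geqslant1$) kernels when a single correlation length is the only unknown correlation parameter. For anisotropic Matérn kernels, \citet{Mur19} works with a substitute for the reference posterior, assembled from one-dimensional conditionals.

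The survey of \citet{GDO25} lists smooth product kernels and smooth kernels with a nugget as cases still lacking a proof. For unknown Matérn smoothness, \citet{HDO24} obtain propriety under an approximate reference prior and leave the exact one open.

Our main result, Theorem \ref{thm:main}, settles these cases simultaneously. Theorems \ref{thm:iso} and \ref{thm:isoall} replace the hyperplane of \citet{Mur21} by optimal conditions for isotropic models. Theorem \ref{thm:axes} shows that the anisotropy axes cannot in general be left unknown.

Section \ref{sec:setting} defines the models. Section \ref{sec:scope} explains what limits the existing proofs and states the comparison that we use instead. Section \ref{sec:propriety} contains the theorems. Proofs are in Appendix \ref{app:proofs} and rest on the lemmas of Appendix \ref{app:aux}.

\section{Setting}\label{sec:setting}

The design set consists of distinct points $x^{(1)},\dots,x^{(n)}$ of $\R^r$, and $h_{jj'}=x^{(j)}-x^{(j')}$. The observation vector is $y\sim\mathcal N(H\beta,\sigma^2\Sigma_\theta)$, where $H$ is an $n\times p$ matrix of rank $p\geqslant0$, and $m:=n-p\geqslant2$. Simple Kriging is the case $p=0$, and Ordinary Kriging the case $H=\mathbf 1$. Let the columns of $W$ be an orthonormal basis of the orthogonal complement of the column space $\col H$, and put
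\[
S_\theta=W\tp\Sigma_\theta W,\qquad z=W\tp y .
\]
We always assume $y\notin\col H$, since otherwise $\sigma^2$ cannot be integrated out.

The symbol $\circ$ is the entrywise product, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\preceq$ is the order of quadratic forms. For nonnegative functions or positive semi-definite matrices, $X\asymp Y$ means $cY\preceq X\preceq CY$. Positive constants $c,C$ may depend on the model and on $y$, but never on $\theta$. We set $0^0=1$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Kernel & $K(t)$ & index $\gamma$\\
\hline
Spherical & $(1-\frac32t+\frac12t^3)\mathbf 1_{\{t\leqslant1\}}$ & $1/2$\\
Power Exponential, $0<\rho<2$ & $\exp(-t^\rho)$ & $\rho/2$\\
Squared Exponential & $\exp(-t^2)$ & $+\infty$\\
Rational Quadratic, $\nu>0$ & $(1+t^2)^{-\nu}$ & $+\infty$\\
Matérn, $\nu>0$ & $M_\nu(2\sqrt\nu\,t)$ & $\nu$\\
\hline
\end{tabular}
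\caption{Here $M_\nu(t)=2^{1-\nu}\Gamma(\nu)^{-1}t^\nu\mathcal K_\nu(t)$, with $\mathcal K_\nu$ the modified Bessel function of the second kind. A kernel is \emph{rough} if $\gamma<1$ and \emph{smooth} otherwise.}
\label{tab}
\end{table}

For a kernel $K$ of Table \ref{tab} and a vector $\eps\in[0,+\infty)^r$ of inverse correlation lengths, let $K[\eps]$ be the matrix with entries $K(\|\eps\circ h_{jj'}\|)$. For the Spherical kernel, at most three entries of $\eps$ may be nonzero.

\begin{defn}
An \emph{axis-aligned model} is a family of positive definite matrices
\begin{equation}\label{eq:model}
\Sigma_\theta=\sum_{l=1}^{l_0} c_l\,K_{l,1}[\eps_{l,1}]\circ\dots\circ K_{l,b_l}[\eps_{l,b_l}]+\eta I_n,\qquad\theta\in\Theta\subset\R^d .
\end{equation}
Each weight $c_l\geqslant0$, the nugget $\eta\geqslant0$, each inverse length and each shape parameter ($\rho$ or $\nu$) is either a constant or a coordinate of $\theta$. A coordinate may be used several times. The set $\Theta$ is a product of open intervals of admissible values, bounded or not. The model is \emph{isotropic} if each vector $\eps_{l,b}$ has all its entries equal.
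\end{defn}

This covers the geometrically anisotropic kernel $K(\|\eps\circ h\|)$, the product kernel $\prod_iK_i(\eps_i|h_i|)$, additive kernels, and separable space-time kernels.

For the ordering $\beta\prec(\sigma^2,\theta)$, the reference prior is $\pi(\theta)/\sigma^2$ \citep{BDOS01,Pau05,GWB18}. Written in terms of $S_\theta$, as in \citet{Mur21},
\begin{equation}\label{eq:prior}
\pi(\theta)=\Big|\big(\Tr[S_\theta^{-1}U_aS_\theta^{-1}U_b]\big)_{0\leqslant a,b\leqslant d}\Big|^{1/2},
\qquad U_0=S_\theta,\quad U_a=\frac{\partial S_\theta}{\partial\theta_a}.
\end{equation}
Integrating out $\beta$ and $\sigma^2$ leaves, up to a constant, the likelihood
\begin{equation}\label{eq:lik}
L_y(\theta)=|S_\theta|^{-1/2}\,(z\tp S_\theta^{-1}z)^{-m/2}.
\end{equation}
We call the posterior \emph{proper} if $\int L_y\,\pi<+\infty$. This integral is positive unless $\pi\equiv0$, in which case the model has no reference prior.

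The measure $\pi(\theta)d\theta$ does not depend on the parametrization. Neither $\pi$ nor $L_y$ changes when $S_\theta$ is multiplied by a positive differentiable function of $\theta$. The Gram determinant in \eqref{eq:prior} is also unchanged when $U_0,\dots,U_d$ undergo a common congruence $U\mapsto RUR\tp$ with $R$ invertible.

\section{Scope of the existing proofs}\label{sec:scope}

\citet{BDOS01} expand $\Sigma_\theta$ around $\mathbf 1\mathbf 1\tp$ and need the first correction to be invertible. For a smooth kernel this correction is a multiple of $(\|h_{jj'}\|^2)$, whose rank is at most $r+2$. \citet{Mur21} therefore expands to higher orders. With several parameters, however, the terms of an expansion have no fixed ranking. Some lengths may tend to $0$ and others to $+\infty$ at unrelated speeds, while the nugget vanishes and the smoothness varies.

We use a two-sided comparison that holds on the whole of $\Theta$. Let $a_{i,0},\dots,a_{i,n_i-1}$ be the distinct values of the $i$-th coordinate on the design set, and let $\cA=\prod_{i}\{0,\dots,n_i-1\}$. For $\alpha\in\cA$, let $v_\alpha\in\R^n$ be the vector of values on the design set of the Newton polynomial
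\[
N_\alpha(x)=\prod_{i=1}^r\ \prod_{l<\alpha_i}(x_i-a_{i,l}).
\]

\begin{prop}\label{prop:comp}
In an axis-aligned model, there are finite measures $\mu_\theta$ on $[0,1]^r$ such that
\begin{equation}\label{eq:comp}
\Sigma_\theta\asymp\sum_{\alpha\in\cA}w_\alpha(\theta)\,v_\alpha v_\alpha\tp,\qquad w_\alpha(\theta)=\int t^\alpha\,d\mu_\theta(t).
\end{equation}
If the model is isotropic, $\mu_\theta$ is carried by the diagonal of $[0,1]^r$.
\end{prop}

See Appendix \ref{app:comp} for the proof. The vectors $v_\alpha$ depend neither on $\theta$ nor on the kernels. For a single length tending to infinity, the link between polynomial degrees and the eigenvalues of kernel matrices is known from \citet{Sch05} and \citet{BU21}. Proposition \ref{prop:comp} gives up their exact leading terms in exchange for uniformity in all parameters.

\begin{rmq}
We do not rely on the lemmas of \citet{Mur21}, one of which fails as stated. For the Squared Exponential kernel with length $\theta$ at three points of a line, $(\|h_{jj'}\|^2)$ is invertible. Lemma C.5 of the arXiv version would then give $\|\Sigma_\theta^{-1}\|=O(\theta^2)$, whereas the order is $\theta^4$ by Lemma \ref{lem:gauss} below. The main theorem of that article is nevertheless true: it follows from Theorem \ref{thm:iso}.
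\end{rmq}

\section{Propriety of the reference posterior distribution}\label{sec:propriety}

\subsection{Axis-aligned models}

Let $\lambda_1(\theta)\geqslant\dots\geqslant\lambda_m(\theta)$ be the eigenvalues of $S_\theta$. We control both the prior and the likelihood through the condition number $\kappa(\theta)=\lambda_1(\theta)/\lambda_m(\theta)$.

\begin{prop}\label{prop:prior}
In an axis-aligned model, there is $C$ such that for all $R\geqslant0$,
\[
\int_{\{\kappa\leqslant e^R\}}\pi(\theta)\,d\theta\leqslant C(1+R)^{m-1}.
\]
Consequently $\int\kappa^{-\delta}\pi<+\infty$ for every $\delta>0$.
\end{prop}

This is proved in Appendix \ref{app:prior}.

A possibly empty set $\Lambda\subset\cA$ is a \emph{lower set} if $\alpha\in\Lambda$ and $\alpha'\leqslant\alpha$ (coordinatewise) imply $\alpha'\in\Lambda$. The span $V_\Lambda$ of $(v_\alpha)_{\alpha\in\Lambda}$ then consists of the values on the design set of the polynomials with exponents in $\Lambda$. Define
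\[
\mathcal E=\bigcup\big\{\col H+V_\Lambda:\ \Lambda\text{ is a lower set and }\col H+V_\Lambda\neq\R^n\big\}.
\]
This finite union of proper subspaces depends only on the design set and on $H$. It has probability zero for every value of the parameters.

\begin{prop}\label{prop:lik}
In an axis-aligned model, if $y\notin\mathcal E$, then on the whole of $\Theta$,
\[
L_y(\theta)^2\asymp\prod_{a=1}^m\frac{\lambda_m(\theta)}{\lambda_a(\theta)}\leqslant\frac1{\kappa(\theta)}.
\]
\end{prop}

The idea of bounding the likelihood by this product is due to \citet{Mur21}, who applies it to one length tending to infinity.

\begin{thm}\label{thm:main}
For every design set, every trend matrix $H$ and every axis-aligned model, the reference posterior is proper for all $y\notin\mathcal E$. Moreover, the vectors $y$ for which it is improper form, together with $\col H$, a finite union of linear subspaces.
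\end{thm}

Proposition \ref{prop:lik} and Theorem \ref{thm:main} are proved in Appendix \ref{app:main}.

\subsection{The exact condition for isotropic models}

Let $\mathcal F_{-1}=\col H$. For $k\geqslant0$, let $\mathcal F_k$ be the sum of $\col H$ and the space of values on the design set of polynomials of total degree at most $k$. Form the list $k_1\leqslant\dots\leqslant k_m$ in which each $k\geqslant 0$ appears $\dim\mathcal F_k-\dim\mathcal F_{k-1}$ times. The \emph{degree} of $y$ is
\[
k_y=\min\{k:\ y\in\mathcal F_k\}.
\]

\begin{thm}\label{thm:iso}
Let $\Sigma_\theta=(K(\|h_{jj'}\|/\theta))$ for $\theta\in(0,+\infty)$, where $K$ is a fixed kernel of Table \ref{tab}. Put
\[
\Delta=\sum_{a=1}^m\big(\min(k_y,\gamma)-\min(k_a,\gamma)\big),\qquad n_\gamma=\#\{a:\ k_a=\gamma\}.
\]
For $\theta\geqslant2$,
\begin{equation}\label{eq:tail}
L_y(\theta)\asymp\theta^{-\Delta}(\log\theta)^{-(n_\gamma-m\mathbf 1_{\{k_y=\gamma\}})/2}.
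\end{equation}
\begin{enumerate}
\item If $k_1=k_m$ or $k_1>\gamma$, the prior $\pi(\theta)$ is proper, and so is the posterior for every $y$.
\item If $k_1=\gamma<k_m$, the prior is improper. The posterior is proper if and only if $k_y>\gamma$.
\item If $k_1<\min(k_m,\gamma)$, the prior is improper. The posterior is proper if and only if either $\Delta>0$, or $\Delta=0$ and $n_\gamma\geqslant3$.
\end{enumerate}
\end{thm}

In particular the posterior is proper outside the proper subspace $\mathcal F_{k_m-1}$, which recovers the theorem of \citet{Mur21}. The true exceptional set can be much smaller, but it cannot be dispensed with. For example, take $r=1$, Ordinary Kriging and the Squared Exponential kernel. Then $k_a=a$, and the posterior is proper exactly when the polynomial interpolating the data has degree greater than $n/2$.

The Squared Exponential kernel turns out to be the worst case, even when nuggets and unknown shapes are allowed.

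\begin{thm}\label{thm:isoall}
Fix the design set, $H$ and $y$. The reference posterior is proper in every isotropic model \eqref{eq:model} if and only if $k_1=k_m$ or $k_y>\frac1m\sum_ak_a$.
\end{thm}

These two theorems are proved in Appendices \ref{app:iso} and \ref{app:isoall}.

\subsection{Unknown anisotropy axes}

Let $r\geqslant2$, fix a kernel $K$ of Table \ref{tab} (with $r\leqslant3$ if it is Spherical), and consider
\begin{equation}\label{eq:axes}
\Sigma_\theta=\Big(K\big(\sqrt{h_{jj'}\tp Ah_{jj'}}\big)\Big)_{j,j'}+\eta I_n,
\end{equation}
where $A$ ranges over all positive definite $r\times r$ matrices. The parameter $\theta$ is $(A,\eta)$ if $\eta\in(0,+\infty)$ is unknown, and $A$ if $\eta\geqslant0$ is known. We say that the design set \emph{lies on no quadric} if no nonzero polynomial of degree at most $2$ vanishes on it. Almost every design set with $n\geqslant(r+1)(r+2)/2$ has this property.

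\begin{thm}\label{thm:axes}
Consider the model \eqref{eq:axes}.
\begin{enumerate}
\item Let $K$ be rough. For every design set and every $H$, with $\eta$ known or unknown, the reference posterior is proper for $y$ outside a finite union of hyperplanes.
\item Let $K$ be smooth, let $H=\mathbf 1$, and let the design set lie on no quadric. If $\eta$ is unknown, the reference posterior is improper for every $y$. The same holds with $\eta=0$ for Matérn kernels with $1\leqslant\nu<2$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:axes}. Default priors for an unknown anisotropy angle and ratio were studied by \citet{Kaz13}. The first assertion may overlap with that work, and is included for contrast with the second.

\section{Conclusion}

When the anisotropy axes are given, the reference posterior is almost surely proper for all sums and products of the kernels in Table \ref{tab}, whichever lengths, shapes and nugget are unknown. When the axes are unknown, it can be improper for all data, even for the Matérn kernel with $\nu=3/2$.

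Two questions are not answered here. For anisotropic models, $y\notin\mathcal E$ is only a sufficient condition, and we have not determined which subspaces of $\mathcal E$ are truly exceptional. For smooth kernels with unknown axes, we have not treated other trends, nor the case $\gamma\geqslant2$ without a nugget.

\appendix

\section{Proofs}\label{app:proofs}

The lemmas of Appendix \ref{app:aux} are proved without reference to this appendix.

\subsection{Proof of Proposition \ref{prop:comp}}\label{app:comp}

For $\eps\in[0,+\infty]^r$, let $G_\eps$ be the matrix with entries $\exp(-\|\eps\circ h_{jj'}\|^2)$, where $\infty\cdot0=0$. By the Schur product theorem, the relation $\asymp$ is preserved by entrywise products. It is also preserved by sums. By Lemma \ref{lem:sph}, we may therefore replace each Spherical factor in \eqref{eq:model} by the kernel $e^{-t}$.

By Lemma \ref{lem:mix}, each factor then has the form $\int G_{s\eps}\,d\mu(s)$. Moreover, $G_\eps\circ G_{\eps'}=G_{\eps''}$ with $\eps_i''=(\eps_i^2+\eps_i'^2)^{1/2}$, and $I_n=G_{(\infty,\dots,\infty)}$. Hence $\Sigma_\theta\asymp\int G_\eps\,d\tilde\mu_\theta(\eps)$ for a finite measure $\tilde\mu_\theta$, which is carried by the diagonal if the model is isotropic. Integrate Lemma \ref{lem:gauss} against $\tilde\mu_\theta$, and let $\mu_\theta$ be the image of $\tilde\mu_\theta$ under $t_i=\min(1,\eps_i)^2$. \qed

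\subsection{Proof of Proposition \ref{prop:prior}}\label{app:prior}

By Proposition \ref{prop:comp} and Lemma \ref{lem:greedy}, $S_\theta\asymp\sum_aw_{(a)}b_ab_a\tp$, where the basis $(b_a)$ belongs to a finite list. If $\kappa(\theta)\leqslant e^R$, the integers $l_a=\lfloor\log(w_{(a)}/w_{(m)})\rfloor$ lie in $[0,R+C]$, and $l_m=0$. Furthermore,
\[
S_\theta\asymp w_{(m)}S_0,\qquad S_0=\sum_ae^{l_a}b_ab_a\tp .
\]
Thus $\{\kappa\leqslant e^R\}$ is covered by at most $C(1+R)^{m-1}$ of the sets $\Theta(S_0,C_0)$ of Lemma \ref{lem:mass}, with $C_0$ fixed. The model is tame by Lemma \ref{lem:tame}, so these sets have uniformly bounded prior mass. This proves the first claim. Summing over the sets $\{e^l\leqslant\kappa<e^{l+1}\}$ gives
\[
\int\kappa^{-\delta}\pi\leqslant C\sum_{l\geqslant0}e^{-\delta l}(2+l)^{m-1}<+\infty. \qed
\]

The argument applies to any tame $C^1$ family that satisfies the hypothesis of Lemma \ref{lem:greedy}.

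\subsection{Proof of Proposition \ref{prop:lik} and Theorem \ref{thm:main}}\label{app:main}

Apply Lemma \ref{lem:greedy} to \eqref{eq:comp}, breaking ties between weights by increasing $|\alpha|=\sum_i\alpha_i$. If $\alpha'\leqslant\alpha$ and $\alpha'\neq\alpha$, then $w_{\alpha'}\geqslant w_\alpha$ and $|\alpha'|<|\alpha|$, so $\alpha'$ comes before $\alpha$. The indices that precede the last retained one therefore form a lower set $\Lambda$. The space $W\tp V_\Lambda$ is spanned by $b_1,\dots,b_{m-1}$, so $\col H+V_\Lambda\subset\mathcal E$.

If $y\notin\mathcal E$, the coordinate of $z$ on $b_m$ is thus nonzero, and \eqref{eq:greedy} holds with $j=m$. This proves Proposition \ref{prop:lik}. Proposition \ref{prop:prior} with $\delta=1/2$ then gives propriety.

For each ordered basis $B$ in the finite list, let $j_B(y)$ be the index of the last nonzero coordinate of $W\tp y$, with $j_B=0$ on $\col H$. The set
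\[
\{y':\ j_B(y')\leqslant j_B(y)\text{ for all }B\}
\]
is a linear subspace containing $y$, and only finitely many subspaces arise in this way. By \eqref{eq:greedy}, $L_{y'}\geqslant cL_y$ for each $y'\notin\col H$ in this subspace. Impropriety at $y$ therefore implies impropriety at $y'$, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:iso}}\label{app:iso}

In any isotropic model, $w_\alpha(\theta)=\omega_\theta(|\alpha|)$, where $\omega_\theta(k)$ is the $k$-th moment of a measure on $[0,1]$. We may thus order $\cA$ by increasing $|\alpha|$ in Lemma \ref{lem:greedy}. The retained indices have degrees $k_1,\dots,k_m$, and the last one involved in $z$ has degree $k_y$. Hence
\begin{equation}\label{eq:isolik}
L_y(\theta)^2\asymp\prod_{a=1}^m\frac{\omega_\theta(k_y)}{\omega_\theta(k_a)},\qquad
\kappa(\theta)\asymp\frac{\omega_\theta(k_1)}{\omega_\theta(k_m)}.
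\end{equation}

In the present model, $\omega_\theta(k)=\int\min(1,s/\theta)^{2k}d\mu(s)$, with $\mu$ given by Lemma \ref{lem:mix} (applied to $e^{-t}$ in the Spherical case). For $\theta\leqslant2$ we have $\omega_\theta(k)\asymp1$. By Proposition \ref{prop:prior}, the interval $(0,2]$ has finite mass under both $\pi$ and $L_y\pi$. For $\theta\geqslant2$,
\begin{equation}\label{eq:omega}
\omega_\theta(k)\asymp\theta^{-2\min(k,\gamma)}(\log\theta)^{\mathbf 1_{\{k=\gamma\}}}.
\end{equation}
Indeed, this is clear if $k=0$, and follows from the finiteness of the moments of $\mu$ if $\gamma=+\infty$. Otherwise,
\[
\omega_\theta(k)=\int_0^12ku^{2k-1}\mu\big((\theta u,+\infty)\big)du\asymp\theta^{-2k}+\theta^{-2\gamma}\int_{1/\theta}^1u^{2k-2\gamma-1}du .
\]
Equations \eqref{eq:isolik} and \eqref{eq:omega} give \eqref{eq:tail}.

We also need a lower bound on the prior. Let $\varrho_a$ be the eigenvalues of $S_\theta^{-1}\frac{d}{d\theta}S_\theta$, and $\bar\varrho$ their mean. Then
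\[
\pi^2=m\sum_a(\varrho_a-\bar\varrho)^2\geqslant(\max_a\varrho_a-\min_a\varrho_a)^2 .
\]
For unit vectors $\xi,\xi'$, the derivative of $\log(\xi\tp S_\theta\xi/\xi'^{\top}S_\theta\xi')$ is therefore at most $\pi$ in absolute value. Maximizing over $\xi,\xi'$ yields
\begin{equation}\label{eq:length}
\int_{\theta_1}^{\theta_2}\pi\geqslant|\log\kappa(\theta_2)-\log\kappa(\theta_1)|.
\end{equation}

In case 1, $\kappa$ and $L_y$ are bounded, and Proposition \ref{prop:prior} applies. In cases 2 and 3, $\kappa\to+\infty$, so the prior is improper by \eqref{eq:length}.

In case 2, $\kappa\asymp\log\theta$ for $\theta\geqslant2$. If $k_y>\gamma$, then $L_y\leqslant C\kappa^{-1/2}$ and the posterior is proper. If $k_y=\gamma$, then $L_y\geqslant c$ and it is improper.

In case 3, $\kappa$ is comparable to a positive power of $\theta$, possibly divided by $\log\theta$. For a large fixed $Q$, \eqref{eq:length} shows that every interval $[Q^l,Q^{l+1}]$, $l\geqslant1$, has prior mass at least $1$. On this interval $S_\theta\asymp S_{Q^l}$, uniformly in $l$, so the mass is at most $C$ by Lemma \ref{lem:mass}. The posterior is thus proper if and only if
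\[
\sum_{l\geqslant1}Q^{-l\Delta}\,l^{-(n_\gamma-m\mathbf 1_{\{k_y=\gamma\}})/2}<+\infty .
\]
This decides the case $\Delta\neq0$. If $\Delta=0$, then $\min(k_y,\gamma)$ is the mean of the numbers $\min(k_a,\gamma)$, which is less than $\gamma$. So $k_y\neq\gamma$, and the series converges exactly when $n_\gamma\geqslant3$. \qed

\subsection{Proof of Theorem \ref{thm:isoall}}\label{app:isoall}

Necessity is case 3 of Theorem \ref{thm:iso} for the Squared Exponential kernel. If $k_1=k_m$, then $\kappa$ and $L_y$ are bounded by \eqref{eq:isolik}, and Proposition \ref{prop:prior} gives propriety.

Assume now that $mk_y>\sum_ak_a$. On the integers of $[k_1,k_m]$, the function $f(k)=\log(\omega_\theta(k_1)/\omega_\theta(k))$ is finite and nondecreasing, and it vanishes at $k_1$. It is concave by the Cauchy--Schwarz inequality. Hence
\[
f=\sum_{l=1}^{k_m-k_1}u_lf_l,\qquad f_l(k)=\min(k-k_1,l),\qquad u_l\geqslant0 .
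\]
Put $D(f)=\sum_a(f(k_y)-f(k_a))$. If $l\leqslant k_y-k_1$, all terms of $D(f_l)$ are nonnegative and the first is positive. If $l>k_y-k_1$, then $D(f_l)\geqslant\sum_a(k_y-k_a)>0$. Since $D(f_l)$ is an integer, $D(f_l)\geqslant1\geqslant f_l(k_m)/k_m$.

By linearity, $D(f)\geqslant f(k_m)/k_m$. In view of \eqref{eq:isolik}, this means $L_y\leqslant C\kappa^{-1/(2k_m)}$. Proposition \ref{prop:prior} concludes. \qed

\subsection{Proof of Theorem \ref{thm:axes}}\label{app:axes}

\subsubsection{Rough kernels}

Put $u_j=A^{1/2}x^{(j)}$ and $\mathcal Q(\xi)=\sum_{j,j'}\xi_j\xi_{j'}K(\|u_j-u_{j'}\|)$. For a nonempty $J\subset\{1,\dots,n\}$, let $\xi(J)=\sum_{j\in J}\xi_j$. Let $\delta_J$ be the minimum of $1$ and of the distances $\|u_j-u_{j'}\|$ with $j\in J$, $j'\notin J$. We claim that, uniformly in $A$ and $\xi$,
\begin{equation}\label{eq:rough}
\mathcal Q(\xi)\asymp\sum_J\delta_J^{2\gamma}\,\xi(J)^2 .
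\end{equation}
By Lemma \ref{lem:sph}, we may assume that $K$ is not Spherical. Lemma \ref{lem:mix} gives
\[
1-K(t)\leqslant\int\min(1,s^2t^2)\,d\mu(s)\leqslant C\min(1,t)^{2\gamma}.
\]
The spectral density of $K$ is $\int(4\pi s^2)^{-r/2}e^{-\|\omega\|^2/(4s^2)}d\mu(s)$. Restricting the integral to $1<s/(1+\|\omega\|)\leqslant Q$, with $Q$ large and fixed, shows that it is at least $c(1+\|\omega\|)^{-r-2\gamma}$.

For the upper bound in \eqref{eq:rough}, root a minimum spanning tree of the points $u_j$. Let $(Y_j)$ be centered variables with covariance $\mathcal Q$, and let $J_e$ be the set of vertices below the edge $e$. Then
\[
\sum_j\xi_jY_j=\Big(\sum_j\xi_j\Big)Y_{\rm root}+\sum_e\xi(J_e)\,(Y_{{\rm child}(e)}-Y_{{\rm parent}(e)}).
\]
The edge $e$ is a shortest one between $J_e$ and its complement, so its increment has variance at most $C\delta_{J_e}^{2\gamma}$. The Cauchy--Schwarz inequality gives the bound.

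For the lower bound we use a test function, as in the theory of local nondeterminism \citep{Pit78}. Let $\chi$ be smooth and supported in the open unit ball, with $\chi(0)=1$. Put
\[
f_0(x)=1-\prod_{j\in J}\big(1-\chi(x-u_j/\delta_J)\big),\qquad f(x)=f_0(x/\delta_J).
\]
Then $f(u_j)=\mathbf 1_{\{j\in J\}}$. The derivatives of $f_0$ and the volume of its support are bounded independently of $A$, and hence so are its Sobolev norms. By Fourier inversion, the Cauchy--Schwarz inequality and scaling,
\[
\xi(J)^2\leqslant C\mathcal Q(\xi)\int|\hat f(\omega)|^2(1+\|\omega\|)^{r+2\gamma}d\omega\leqslant C\delta_J^{-2\gamma}\mathcal Q(\xi).
\]
This proves \eqref{eq:rough}.

The nugget only adds $\eta$ to the weights of singletons. So Lemma \ref{lem:greedy} applies with the indicator vectors of the sets $J$. It gives $L_y\leqslant C\kappa^{-1/2}$ unless the last coordinate of $z$ vanishes in one of finitely many bases. The family \eqref{eq:axes} is definable, hence tame (Appendix \ref{app:tame}). The argument of Appendix \ref{app:prior} concludes.

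\subsubsection{Smooth kernels}

We exhibit a region of infinite mass in which $A$ is small and close to a matrix of rank one.

\paragraph{Expansion of the kernel.} As $\lambda\to0$,
\begin{equation}\label{eq:exp}
K(\sqrt{\lambda s})=1-a(\lambda)s+b(\lambda)\big(\psi(s)+e(\lambda,s)\big),
\end{equation}
with the following values. Here $a_1,a_2>0$ depend on $K$, $\gamma_E$ is Euler's constant, and $\psi(0)=0$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $a(\lambda)$ & $b(\lambda)$ & $\psi(s)$\\
\hline
$\gamma>2$ & $a_1\lambda$ & $a_2\lambda^2$ & $s^2$\\
$\gamma=2$ & $2\lambda$ & $2\lambda^2\log(1/\lambda)$ & $s^2$\\
$1<\gamma<2$ & $a_1\lambda$ & $a_2\lambda^\gamma$ & $s^\gamma$\\
$\gamma=1$ & $\lambda(\log(1/\lambda)+1-2\gamma_E)$ & $\lambda$ & $s\log s$\\
\hline
\end{tabular}
\end{center}
Put $T=a/b$ and $\tau=\log T$. For small $\lambda$, $\tau$ is a valid coordinate, and $\tau\to+\infty$ as $\lambda\to0$.

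The functions $e$, $\partial_se$ and $\partial_\tau e$ tend to $0$, uniformly for $s$ in compact subsets of $(0,+\infty)$. To see this, differentiate the series of $K$ termwise; for Matérn kernels, use \citet[9.6.2, 9.6.10, 9.6.11]{AS64}. One finds that $e$, $\partial_se$ and $\lambda\partial_\lambda e$ are $O(1/\log(1/\lambda))$ if $\gamma=2$, and $O(\lambda^c)$ for some $c>0$ otherwise. Moreover, $d\log\lambda/d\tau$ is bounded, except if $\gamma=1$, where it is $O(\log(1/\lambda))$.

Let $\sum_j\xi_j\delta_{t_j}$ be a signed measure on $\R$ that annihilates affine functions, and consider
\begin{equation}\label{eq:cpd}
\sum_{j,j'}\xi_j\xi_{j'}\psi\big((t_j-t_{j'})^2\big).
\end{equation}
If $\psi(s)=s^2$, this equals $6(\sum_j\xi_jt_j^2)^2$. In the other cases it is positive unless the measure is zero, because $|t|^{2\gamma}$ ($1<\gamma<2$) and $t^2\log|t|$ are conditionally positive definite of order $2$ \citep[Chapter 8]{Wen05}.

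\paragraph{Coordinates.} Rotate $\R^r$ so that $x^{(1)}$ and $x^{(2)}$ have the same first coordinate. Write
\[
A=\lambda\big(uu\tp+T^{-1}\diag(0,M)\big),\qquad u=(1,\varphi_2,\dots,\varphi_r)\tp,\qquad\eta=b(\lambda)\zeta,
\]
with $M$ positive definite of size $r-1$. Then $(\tau,\varphi,M,\zeta)$ are coordinates on the region where $A_{11}=\lambda$ is small. In the model without a nugget, set $\zeta=0$ and omit this coordinate.

Let $X$ be the $n\times r$ matrix of design points and $q_1,\dots,q_r$ the columns of $W\tp X$. They are linearly independent, because the design set lies in no affine hyperplane. Put
\[
q=W\tp Xu,\qquad V=(q_2,\dots,q_r),\qquad B=W\tp\big(\psi((u\tp h_{jj'})^2)\big)W,
\]
and let $P$ be the orthogonal projector onto $q^\perp$. By \eqref{eq:cpd}, $PBP\succeq0$.

\paragraph{An independence property.} We claim that for $\varphi$ near $0$, real $c_1,c_2$ and symmetric $M'$,
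\begin{equation}\label{eq:indep}
P(c_1B+VM'V\tp+c_2I_m)P=0\quad\Longrightarrow\quad c_1=c_2=0,\ M'=0 .
\end{equation}
By continuity it suffices to treat $\varphi=0$. Through $W$, the left-hand side is a bilinear form on the space $\mathcal U$ of vectors of $\R^n$ orthogonal to $\mathbf 1$ and to the first column of $X$. Let $\mathcal U_0\subset\mathcal U$ consist of the vectors orthogonal to $\mathbf 1$ and to all columns of $X$.

The vector $\xi^0=(1,-1,0,\dots,0)\tp$ lies in $\mathcal U$ and in the kernel of the form $B$. Pairing it with $\xi\in\mathcal U_0$ gives $c_2\,\xi\tp\xi^0=0$. If $c_2\neq0$, then $\xi^0$ is the vector of values of an affine function $\ell$. The nonzero polynomial $\ell(x)(x_1-x_1^{(1)})$ would then vanish on the design set. Hence $c_2=0$.

Next, $x_1^2$ does not agree with an affine function on the design set. So some $\xi\in\mathcal U_0$ satisfies $\sum_j\xi_j(x_1^{(j)})^2\neq0$. The form $B$ is positive at $\xi$ by \eqref{eq:cpd}, whence $c_1=0$. Finally, $PV$ has rank $r-1$, so $M'=0$. This proves \eqref{eq:indep}.

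\paragraph{Size of the prior and of the likelihood.} Restrict $\varphi$ to a closed ball on which \eqref{eq:indep} holds and $u\tp h_{jj'}\neq0$ for all $j\neq j'$. Such a ball exists, since the second condition only removes finitely many affine hyperplanes. Restrict $M$ to a small closed ball around $I_{r-1}$, and $\zeta$ to $[1,2]$ if it is present. Since $W\tp\mathbf 1=0$, \eqref{eq:exp} gives
\[
\tilde S:=S_\theta/b=2Tqq\tp+2VMV\tp+B+\zeta I_m+E,
\]
where $E$ and its first derivatives in $(\tau,\varphi,M,\zeta)$ tend to $0$ uniformly as $\tau\to+\infty$.

Let $D=T^{-1/2}(I_m-P)+P$. The following limits are uniform:
\begin{align*}
D\tilde SD&\to S_\infty:=2qq\tp+P(2VMV\tp+B+\zeta I_m)P,\\
D(\partial_\tau\tilde S)D&\to2qq\tp,\\
T^{-1/2}D(\partial_{\varphi_i}\tilde S)D&\to2\big(qq_i\tp P+Pq_iq\tp\big),\qquad 2\leqslant i\leqslant r,\\
D(\partial_{M'}\tilde S)D&\to2PVM'V\tp P,\\
D(\partial_\zeta\tilde S)D&\to P .
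\end{align*}
Here $\partial_{M'}$ is the derivative in $M$ along $M'$, which runs through a basis of symmetric matrices.

The matrix $S_\infty$ is positive definite. This is clear if $\zeta\geqslant1$. If $\zeta=0$ and $1\leqslant\gamma<2$, it follows from \eqref{eq:cpd}, because the numbers $u\tp x^{(j)}$ are distinct.

The limits are also linearly independent. Decompose a vanishing combination into blocks along $\R q\oplus q^\perp$. The off-diagonal block eliminates the $\varphi$ terms. By \eqref{eq:indep}, the $q^\perp$ block eliminates $S_\infty$ and then the $M$ and $\zeta$ terms. Only the $\tau$ term is left, so it vanishes too.

By compactness and the invariances of \eqref{eq:prior}, the prior density in these coordinates satisfies $\pi\geqslant cT^{(r-1)/2}$ for large $\tau$. Furthermore $\tilde S\asymp D^{-2}$, so $|\tilde S|\leqslant CT$ and $z\tp\tilde S^{-1}z\leqslant C$. Thus $L_y\geqslant cT^{-1/2}$, and
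\[
\int L_y\,\pi\geqslant c\int_{\tau_0}^{+\infty}e^{(r-2)\tau/2}\,d\tau=+\infty . \qed
\]

\section{Auxiliary facts}\label{app:aux}

\subsection{Gaussian mixtures}

Let $Z_\nu$ be a Gamma variable with shape $\nu$ and mean $1$.

\begin{lem}\label{lem:mix}
Every kernel of Table \ref{tab} other than the Spherical one can be written $K(t)=\int e^{-s^2t^2}d\mu(s)$ for a probability measure $\mu$ on $(0,+\infty)$. If $\gamma=+\infty$, all positive moments of $\mu$ are finite. Otherwise $\mu((t,+\infty))\asymp t^{-2\gamma}$ for $t\geqslant1$, with constants depending on $K$.
\end{lem}

\begin{proof}
These representations are classical. Take $s^2=1$ for the Squared Exponential kernel and $s^2=\nu Z_\nu$ for the Rational Quadratic kernel. For the Matérn kernel, take $s^2=1/Z_\nu$ and use $2(t/2)^\nu\mathcal K_\nu(t)=\int_0^\infty g^{\nu-1}e^{-g-t^2/(4g)}dg$. For the Power Exponential kernel, $s^2$ is positive stable with index $\rho/2$; its tail is given in \citet[XIII.6]{Fel71}.
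\end{proof}

\begin{lem}\label{lem:sph}
For any $u_1,\dots,u_n\in\R^3$, the Spherical kernel $K$ satisfies $(K(\|u_j-u_{j'}\|))\asymp(e^{-\|u_j-u_{j'}\|})$, with constants depending only on $n$.
\end{lem}

\begin{proof}
With $s=\|\omega\|$, the two spectral densities are proportional to
\[
f(s)=s^{-6}\big(\sin(s/2)-(s/2)\cos(s/2)\big)^2\quad\text{and}\quad g(s)=(1+s^2)^{-2}.
\]
Since $f\leqslant Cg$, one inequality is immediate. For the other, by polar coordinates, it suffices to show $\int_0^\infty|P|^2s^2g\leqslant C\int_0^\infty|P|^2s^2f$ for every $P(s)=\sum_{j=1}^n\xi_je^{it_js}$ with real $t_j$.

The Turán--Nazarov inequality \citep{Naz94} states that, for an interval $I$ and a subset $E\subset I$ of positive measure,
\[
\sup_I|P|\leqslant(C|I|/|E|)^{n-1}\sup_E|P|,
\]
where $C$ is absolute. For $k\geqslant1$, let $I_k=[2\pi(k-1),2\pi k]$ and $J_k=[2\pi k-1,2\pi k]$. The set $E=\{s\in J_k:|P(s)|^2\leqslant2\int_{J_k}|P|^2\}$ has measure at least $1/2$. Hence $\int_{I_k}|P|^2\leqslant C\int_{J_k}|P|^2$. Now $s^2g\leqslant Ck^{-2}$ on $I_k$ and $s^2f\geqslant ck^{-2}$ on $J_k$. Summing over $k$ concludes.
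\end{proof}

Let $F$ be of class $C^{2rn}$ on $\R^r$. Apply Newton interpolation to each of the $2r$ variables of $(x,x')\mapsto F(\eps\circ(x-x'))$, and express the divided differences by the Hermite--Genocchi formula. For design points $x,x'$, this gives
\begin{equation}\label{eq:newton}
\begin{split}
F(\eps\circ(x-x'))&=\sum_{\alpha,\alpha'\in\cA}g_{\alpha\alpha'}(\eps)\,\eps^{\alpha+\alpha'}N_\alpha(x)N_{\alpha'}(x'),\\
g_{\alpha\alpha'}(\eps)&=\frac{(-1)^{|\alpha'|}}{\alpha!\,\alpha'!}\int(\partial^{\alpha+\alpha'}F)(\eps\circ h)\,dP_{\alpha\alpha'}(h).
\end{split}
\end{equation}
The $P_{\alpha\alpha'}$ are compactly supported probability measures that depend only on the design set.

\begin{lem}\label{lem:gauss}
Let $G_\eps=(\exp(-\|\eps\circ h_{jj'}\|^2))$ and $\bar\eps_i=\min(1,\eps_i)$. Uniformly in $\eps\in[0,+\infty]^r$,
\[
G_\eps\asymp\sum_{\alpha\in\cA}\bar\eps^{\,2\alpha}v_\alpha v_\alpha\tp .
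\]
In particular, $G_{s\eps}\succeq cG_\eps$ for all $s\geqslant1/2$.
\end{lem}

\begin{proof}
First let $r=1$, so that the $v_\alpha$ form a basis. On the compact set $[1,+\infty]$, $G_\eps$ is continuous and positive definite, which gives the claim there.

On $[0,1]$, use \eqref{eq:newton} with $F(u)=e^{-u^2}$. The matrix $(g_{kl}(\eps))$ is continuous. For $\eps>0$ it is congruent to $G_\eps$, hence positive definite. For $\eps=0$ it is the Gram matrix of the functions $(i\omega)^k/k!$ under the Gaussian spectral measure of $F$, hence again positive definite. So $(g_{kl}(\eps))\asymp I$ on $[0,1]$, which is the claim.

For general $r$, apply this to the distinct values of each coordinate, and repeat rows and columns to obtain $n\times n$ matrices. Multiplying the $r$ comparisons entrywise is legitimate by the Schur product theorem, and gives the result.
\end{proof}

\subsection{Algebra}

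\begin{lem}\label{lem:greedy}
Suppose that $\Sigma_\theta$ is positive definite and $\Sigma_\theta\asymp\sum_vw_v(\theta)vv\tp$, where $v$ runs through a fixed finite family and $w_v\geqslant0$. For a given $\theta$, list the family by nonincreasing weight. Retain $v$ if $W\tp v$ is not in the span of the images of its predecessors. The retained images form a basis $b_1,\dots,b_m$ of $\R^m$, with weights $w_{(1)}\geqslant\dots\geqslant w_{(m)}>0$, and
\[
S_\theta\asymp\sum_aw_{(a)}b_ab_a\tp,\qquad\lambda_a(\theta)\asymp w_{(a)} .
\]
If $j$ is the index of the last nonzero coordinate of $z$ in this basis, then
\begin{equation}\label{eq:greedy}
L_y(\theta)^2\asymp\prod_{a=1}^m\frac{w_{(j)}}{w_{(a)}}.
\end{equation}
\end{lem}

\begin{proof}
Since $S_\theta$ is positive definite, the images with positive weight span $\R^m$. Only finitely many orderings exist, so constants may depend on the ordering.

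A discarded image $W\tp v$ is a combination of vectors $b_a$ with $w_{(a)}\geqslant w_v$. By the Cauchy--Schwarz inequality, $w_vW\tp vv\tp W\preceq C\sum_aw_{(a)}b_ab_a\tp$. This proves the first comparison, and the min-max principle gives the second.

Finally, write $z=\sum_az_ab_a$. Then $|S_\theta|\asymp\prod_aw_{(a)}$ and $z\tp S_\theta^{-1}z\asymp\sum_az_a^2/w_{(a)}\asymp1/w_{(j)}$.
\end{proof}

\subsection{Tame families}\label{app:tame}

``Definable'' means definable in the Pfaffian closure of the structure $\R_{\rm an,exp}$. This structure is o-minimal by \citet{DM94} and \citet{Spe99}. We use only the following facts; for the last two, see \citet[Chapters 3 and 7]{Dri98}.
\begin{itemize}
\item[(O1)] Semialgebraic sets and maps, $\exp$, $\log$, and restrictions to compact boxes of functions analytic near them are definable. Definability is preserved by Boolean operations, products, projections, closures and composition.
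\item[(O2)] If $f$ is $C^1$ on an open interval $I$ and $f'=F(t,f)$, with $F$ definable and $C^1$ on $I\times\R$, then $f$ is definable \citep{Spe99}.
\item[(O3)] A definable map on a subset of $\R^d$ is $C^1$ on an open set that fills its domain up to a null set.
\item[(O4)] In a definable family of sets, the number of connected components is bounded.
\end{itemize}

By (O1), the non-Matérn kernels of Table \ref{tab} are definable jointly in $t$ and the shape parameter. For fixed $\nu$, the Matérn kernel is definable too. Indeed, $f=\mathcal K_\nu'/\mathcal K_\nu$ solves $f'=1+\nu^2/t^2-f/t-f^2$, and $\mathcal K_\nu'=f\mathcal K_\nu$, so (O2) applies twice. To let $\nu$ vary, we introduce a weaker notion.

\begin{defn}
A family of positive semi-definite matrices $\Sigma_\theta$ is \emph{tame} if its parameter set splits into finitely many definable pieces, on each of which $\Sigma_\theta$ is a finite sum
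\begin{equation}\label{eq:tame}
\Sigma_\theta=\sum_kg_k(\phi(\theta))\,T_k(\theta),\qquad-C\Sigma_\theta\preceq T_k(\theta)\preceq C\Sigma_\theta .
\end{equation}
Here $\phi$ is a bounded definable map, the $g_k$ are Lipschitz on its range (hence bounded), and the $T_k$ are definable symmetric matrices.
\end{defn}

A definable family is tame: take the single term $T_1=\Sigma_\theta$. The next lemma adapts the standard bound on volumes of bounded definable sets \citep{YC04}.

\begin{lem}\label{lem:mass}
Let $\Sigma_\theta$ be a tame $C^1$ family of positive definite matrices on an open set $\Theta\subset\R^d$. For a positive definite $S_0$, let $\Theta(S_0,C_0)$ be the set of $\theta$ such that $S_0^{-1/2}S_\theta S_0^{-1/2}$ has condition number at most $C_0$. Then, for every $C_0$,
\[
\sup_{S_0}\int_{\Theta(S_0,C_0)}\pi(\theta)\,d\theta<+\infty .
\]
\end{lem}

\begin{proof}
We work on one piece. No constant below depends on $S_0$. Put
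\[
R=S_0^{-1/2}W\tp,\qquad\hat S=R\Sigma_\theta R\tp,\qquad\hat T_k=RT_kR\tp,\qquad N=\sum_k\|\hat T_k\|.
\]
The two relations in \eqref{eq:tame} give $N\asymp\|\hat S\|$. The map $\Phi=(\phi,(\hat T_k/N)_k)$ is definable jointly in $(\theta,R)$ and takes values in a fixed bounded set. The matrix $\hat S/N=\sum_kg_k(\phi)\hat T_k/N$ is a Lipschitz function of $\Phi$, with a fixed constant.

By (O3), we may restrict $\theta$ to an open set on which $\Phi$ and $N$ are $C^1$. There $\|d(\hat S/N)\,u\|\leqslant C\|d\Phi\,u\|$ for all $u\in\R^d$. On $\Theta(S_0,C_0)$ we have $\hat S/N\asymp I_m$. Compute \eqref{eq:prior} with $\hat S/N$ in place of $S_\theta$. The Gram determinant is at most $m$ times that of $U_1,\dots,U_d$, so
\[
\pi\leqslant C\,|d\Phi\tp d\Phi|^{1/2}\leqslant C\sum_J|\det d\Phi_J| .
\]
The last step is the Cauchy--Binet formula, with $\Phi_J$ running through the choices of $d$ components of $\Phi$.

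By the area formula, $\int|\det d\Phi_J|$ is the integral, over $t$ in a fixed bounded subset of $\R^d$, of the number of solutions of $\Phi_J(\theta)=t$ with $\det d\Phi_J\neq0$. Each such solution is an isolated point of its fiber. By (O4), their number is bounded uniformly in $(t,R)$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $F(u,\lambda)$ be even and $C^{2rn}$ in $u\in\R^r$, with $\lambda$ in a bounded interval. Assume that for $|\alpha|\leqslant2rn$,
\[
|\partial_u^\alpha F(u,\lambda)|\leqslant C(1+\|u\|)^{-2},\qquad|\partial_u^\alpha F(u,\lambda)-\partial_u^\alpha F(u,\lambda')|\leqslant C|\lambda-\lambda'| .
\]
Then, on each of finitely many definable pieces, the matrix $(F(\eps\circ h_{jj'},\lambda))$ is a sum $\sum_kg_k(\phi)T_k$ of the kind used in \eqref{eq:tame}, with the bounds on $T_k$ replaced by $-CG_\eps\preceq T_k\preceq CG_\eps$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,r\}$, consider the piece where $\eps_i\leqslant1$ for $i\in I$ and $\eps_i>1$ for $i\notin I$. Let $\phi=((\eps_i)_{i\in I},(1/\eps_i)_{i\notin I},\lambda)$, whose range is a bounded box.

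Group the design points into classes according to their coordinates outside $I$. Let $\delta$ be the difference of these coordinates for two classes $J,J'$, possibly equal. Apply \eqref{eq:newton} in the variables of $I$ to $F(\cdot,\eps_{I^c}\circ\delta,\lambda)$. The $(J,J')$ block of the matrix becomes a sum of terms $g\,ff'^{\top}$, where
\[
f=\eps^\alpha v_\alpha\circ\mathbf 1_J,\qquad f'=\eps^{\alpha'}v_{\alpha'}\circ\mathbf 1_{J'},
\]
and $\alpha,\alpha'$ are supported in $I$. The coefficient $g$ is a constant times
\[
\int(\partial_u^{\alpha+\alpha'}F)(\eps_I\circ h,\ \eps_{I^c}\circ\delta,\ \lambda)\,dP_{\alpha\alpha'}(h).
\]
It is Lipschitz in $\lambda$ and in $\eps_I$. For $i\notin I$, its derivative with respect to $1/\eps_i$ is at most $C\eps_i^2|\delta_i|(1+\eps_i|\delta_i|)^{-2}$ in absolute value, which is bounded. So $g$ is a Lipschitz function of $\phi$.

The full matrix is symmetric, so we may replace each $ff'^{\top}$ by its symmetric part $T$. Then $\pm2T\preceq ff\tp+f'f'^{\top}$. The vector $\mathbf 1_J$ is a fixed combination of vectors $v_{\alpha''}$ with $\alpha''$ supported outside $I$. Hence $f$ is a fixed combination of the vectors $\bar\eps^{\,\alpha+\alpha''}v_{\alpha+\alpha''}$. Lemma \ref{lem:gauss} gives $ff\tp\preceq CG_\eps$, and likewise for $f'$.
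\end{proof}

\begin{lem}\label{lem:tame}
Every axis-aligned model is $C^1$ and tame.
\end{lem}

\begin{proof}
Each argument $\|\eps\circ h_{jj'}\|$ is either identically zero or positive on $\Theta$. The kernels are $C^1$ jointly in $t>0$ and the shape parameter, so the model is $C^1$.

Tameness is clearly preserved by definable substitution of parameters, by sums, and by multiplication by nonnegative definable functions. It is also preserved by entrywise products. Indeed, if $\pm T\preceq\Sigma$ and $\pm T'\preceq\Sigma'$, then
\[
2(\Sigma\circ\Sigma'\pm T\circ T')=(\Sigma+T)\circ(\Sigma'\pm T')+(\Sigma-T)\circ(\Sigma'\mp T')\succeq0 .
\]
It remains to show that the Matérn matrix $K[\eps]=\E\,G_{\eps/\sqrt{Z_\nu}}$ is tame as a function of $(\eps,\nu)\in[0,+\infty)^r\times(0,+\infty)$. Put $k=rn$.

\emph{The piece $\nu\leqslant2k$.} Let $\eps'=2\sqrt\nu\,\eps$, so that $K[\eps]=(M_\nu(\|\eps'\circ h_{jj'}\|))$. The probability of $\{\nu Z_\nu\leqslant1\}$ is bounded below on this piece. Lemma \ref{lem:gauss} therefore gives $K[\eps]\succeq cG_{\eps'}$.

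Let $\chi$ be a piecewise polynomial $C^{2k}$ function equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. The function $F(u,\nu)=(1-\chi(\|u\|))M_\nu(\|u\|)$ satisfies the hypotheses of Lemma \ref{lem:smooth} with $\lambda=\nu$. This follows from $\mathcal K_\nu(t)=\int_0^\infty e^{-t\cosh w}\cosh(\nu w)\,dw$ and the fact that $1/\Gamma$ is entire. The matrix of $F$ at $\eps'$ thus has the form required in \eqref{eq:tame}.

The remainder $T_0$ is the matrix of $\chi M_\nu$. By subtraction, $\pm T_0\preceq CK[\eps]$. To see that it is definable, write $\mathcal K_\nu=\pi(I_{-\nu}-I_\nu)/(2\sin\pi\nu)$, where the Bessel function $I_{\pm\nu}(t)$ is $(t/2)^{\pm\nu}$ times an entire function of $(\nu,t)$. By (O1), $M_\nu(t)$ is definable on $(0,2k]\times(0,2]$ away from the finitely many integer values of $\nu$. Taking the closure of the graph covers these values, and $M_\nu(0)=1$.

\emph{The piece $\nu>2k$.} The probability of $\{Z_\nu\leqslant2\}$ is at least $1/2$, so $K[\eps]\succeq cG_\eps$. It suffices to check the hypotheses of Lemma \ref{lem:smooth} for
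\[
F(u,\lambda)=\E\exp(-\|u\|^2/Z_\nu),\qquad\lambda=1/\nu\in(0,1/(2k)).
\]
For $|\alpha|\leqslant2k$ and $t>0$, put $f(t)=\partial_u^\alpha e^{-\|u\|^2/t}=t^{-|\alpha|/2}\Psi(u/\sqrt t)$, where $\Psi$ is a Schwartz function. Uniformly in $u$,
\[
|f(t)|\leqslant(1+\|u\|)^{-2}g(t),\qquad|f''(t)|\leqslant g''(t),\qquad\text{where }g(t)=C(t^2+t^{-k}).
\]
Moreover,
\[
\E g(Z_\nu)=C\Big(1+\lambda+\prod_{l=1}^k(1-l\lambda)^{-1}\Big)
\]
is bounded and Lipschitz in $\lambda$. This justifies differentiation under the expectation and gives the first hypothesis.

Let $\nu<\nu'$. We may realize $Z_\nu=(\nu'/\nu)BZ_{\nu'}$, with $B$ an independent Beta$(\nu,\nu'-\nu)$ variable. Then $\E[Z_\nu\mid Z_{\nu'}]=Z_{\nu'}$. Jensen's inequality for the convex functions $g\pm f$ gives
\[
|\E f(Z_\nu)-\E f(Z_{\nu'})|\leqslant\E g(Z_\nu)-\E g(Z_{\nu'})\leqslant C(1/\nu-1/\nu').
\]
This is the second hypothesis.
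\end{proof}

\end{document}
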